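\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[all]{xy}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kO}{\mathcal{O}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\opp}{opp}
\DeclareMathOperator{\upp}{upp}
\DeclareMathOperator{\low}{low}

\begin{document}

\title{$q$-Cryptomorphisms in any dimension and on modular lattices}
\author{Claude}
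\date{Autonomous unpublished manuscript}

\begin{abstract}
A $q$-matroid on a finite-dimensional vector space can be defined by any one of twelve equivalent axiom systems, as shown by Byrne, Ceria and Jurrius. We extend all twelve, and their equivalence, to every complete modular lattice in which each non-trivial interval has an atom and a coatom. Neither finite length nor complementation is assumed. This gives a theory of infinite-dimensional $q$-matroids with bases, circuits, minors and duality, and on power sets it recovers the infinite matroids of Bruhn, Diestel, Kriesell, Pendavingh and Wollan. The condition on atoms and coatoms is necessary, and in finite length so is modularity. For finite-dimensional $q$-matroids we also prove that the basis axioms need only be checked on intervals of length at most four, which is false for classical matroids.
\end{abstract}

\maketitle

\section{Introduction}

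A $q$-matroid is a finite-dimensional vector space with a bounded, increasing, submodular, integer-valued function on its subspaces. The notion is due to Crapo \cite{C64} and to Jurrius and Pellikaan \cite{JP18}. Building on \cite{JP18,BCJ17,BCIJS}, Byrne, Ceria and Jurrius \cite{BCJ22} showed that twelve axiom systems define the same objects. These are the systems for \emph{bi-colourings, rank, closure, flats, open spaces, independence, bases, spanning spaces, dependence, non-spanning spaces, circuits} and \emph{hyperplanes}.

Later work has simplified these systems and widened their scope. Ceria and Jurrius \cite{CJ} reduced the independence, basis and spanning systems to three axioms each. Gorla and Salizzoni \cite{GS} obtained the rank, independence, basis, circuit and flat descriptions on finite complemented modular lattices. Without complements, a submodular rank function with unit increments is still determined by its flats \cite{F80,W05}, and on a finite modular lattice by its cyclic flats and their ranks \cite{AD}. It is not determined by its independent elements, bases or circuits; see \cite{AD} and \cite[Section 11]{BCJ17}. The supermatroids of \cite{DIW} have several descriptions on distributive lattices \cite{BNP} and on modular lattices of finite length \cite{LL,MN}. However, their rank functions need not be submodular, so they do not specialise to $q$-matroids. All these results assume finite length. For the lattice of subsets of an infinite set, five equivalent systems were found by Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{BDKPW}, in answer to a problem of Rado.

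Here we remove finite length and complementation together. Our main result, Theorem \ref{main}, establishes all the equivalences of Figure \ref{fig} on every complete modular lattice whose non-trivial intervals have atoms and coatoms. This covers the subspace lattice of an arbitrary vector space, and every modular lattice of finite length. On their respective lattices, the objects defined are exactly those of \cite{BCJ22}, \cite{GS} and \cite{BDKPW}.

\begin{figure}[ht]
\[
\xymatrix@C=3.6em@R=1.7em{
\text{Open}\ar@{<.>}[r] & \text{Flat}\ar@{<->}[r]^{\text{Thm.\,\ref{t:rank}}} & \text{Closure}\ar@{<->}[r]^{\text{Thm.\,\ref{t:rank}}}\ar@{<->}[d]^{\text{Thm.\,\ref{t:cl}}} & \text{Rank}\\
 & & \text{Bi-colouring}\ar@{<->}[d]^{\text{Thm.\,\ref{t:ind}}} & \\
 & \text{Spanning}\ar@{<.>}[r] & \text{Independence}\ar@{<->}[r]^-{\text{Thm.\,\ref{t:bases}}}\ar@{<->}[d]^{\text{Thm.\,\ref{t:dep}}} & \text{Basis}\\
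\text{Hyperplane}\ar@{<.>}[r] & \text{Circuit}\ar@{<->}[r]^-{\text{Thm.\,\ref{t:dep}}} & \text{Dependence}\ar@{<.>}[r] & \text{Non-spanning}}
\]
\caption{The twelve systems. Dotted arrows come from duality.}\label{fig}
\end{figure}

Several ingredients are borrowed. Colourings of covering pairs come from \cite{BCJ17}. From \cite{BDKPW} we take the maximality axiom (M1), the form of (I3), relative rank, and the idea of eliminating infinitely many circuits at once. Axiom (B3) is the classical middle basis axiom, used on modular lattices in \cite{LL,MN}.

A literal translation of \cite{BDKPW} is not enough. For sets, (M1) and the independence axioms guarantee that every dependent set contains a circuit. For subspaces they do not (Example \ref{e:nocirc}). We therefore introduce a second limit axiom, (M2), which is automatic for sets and in finite length. Likewise, the elimination axiom of \cite{BCJ22} is too weak without complements, and Theorem \ref{t:findep} gives its replacement.

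We also sharpen \cite{BCJ22,CJ} in their own setting. By Theorem \ref{t:local}, a family of $k$-spaces is the family of bases of a $q$-matroid as soon as it is non-empty, satisfies a condition on intervals of length two, and satisfies exchange for pairs meeting in dimension $k-2$.

Section \ref{s:pre} lists the axioms and states the main theorem. Sections \ref{s:cl} to \ref{s:circ} prove the solid arrows of Figure \ref{fig}, and Section \ref{s:dual} deduces the rest by duality. Section \ref{s:fin} gives simpler axioms in finite length. Section \ref{s:ex} contains examples and discusses the necessity of the hypotheses.

\section{Preliminaries}\label{s:pre}

Unless stated otherwise, $\kL$ is a complete modular lattice with least element $0$ and greatest element $E$. We assume that $\kL$ is \textbf{discrete}, meaning that every interval $[A,B]$ with $A<B$ has an atom and a coatom. Examples are modular lattices of finite length, power sets, and the subspace lattice $\kL(V)$ of any vector space $V$. The class is closed under taking intervals, products and the order dual $\kL^{\rm op}$.

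We write $A\lessdot B$ if $B$ covers $A$, and $\ell(A,B)\in\mathbb N\cup\{\infty\}$ for the length of $[A,B]$. The index $\alpha$ runs over an arbitrary non-empty set. Two standard consequences of modularity \cite{Bir} are used freely.
\begin{itemize}
\item \emph{Transposition:} $X\mapsto X\vee B$ is an isomorphism from $[A\wedge B,A]$ to $[B,A\vee B]$.
\item \emph{Cancellation:} if $X\le Y$, $X\wedge Z=Y\wedge Z$ and $X\vee Z=Y\vee Z$, then $X=Y$.
\end{itemize}

For $\A\subseteq\kL$, we denote by $\upp(\A)$, $\low(\A)$ and $\opp(\A)$ its upward closure, its downward closure and its complement in $\kL$. We denote by $\max(\A)$ and $\min(\A)$ its sets of maximal and minimal members, and we put $\max(X,\A):=\max(\A\cap[0,X])$. Maximality always refers to the order of $\kL$.

\begin{Definition}
A \textbf{bi-colouring} assigns the colour red or green to each covering pair of $\kL$. An interval is red (green) if all covering pairs in it are red (green). A \textbf{matroid on $\kL$} is a bi-colouring that satisfies the following axioms.
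\begin{itemize}
\item[(K1)] If $[A,B]$ and $[B,C]$ are both red, or both green, then so is $[A,C]$.
\item[(K2)] If all $[A_\alpha,B_\alpha]$ are green, then so is $[\bigvee A_\alpha,\bigvee B_\alpha]$. If all are red, then so is $[\bigwedge A_\alpha,\bigwedge B_\alpha]$.
\item[(K3)] Every interval $[A,B]$ has an element $C$ with $[A,C]$ red and $[C,B]$ green.
\end{itemize}
A \textbf{$q$-matroid} on a vector space $V$ of any dimension is a matroid on $\kL(V)$.
\end{Definition}

Red means that the rank goes up. By discreteness, an interval that is both red and green is trivial. Restricting the colouring to an interval gives a matroid, called a \textbf{minor}. Exchanging the two colours gives a matroid on $\kL^{\rm op}$, called the \textbf{dual}.

\begin{Definition}\label{d:derived}
Given a matroid, put
\[\cl(A):=\bigvee\{B\geq A:[A,B]\text{ is green}\},\qquad \cyc(B):=\bigwedge\{A\le B:[A,B]\text{ is red}\}.\]
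We call $\cl$ the \textbf{closure function}. Its fixed points are the \textbf{flats}, and those of $\cyc$ are the \textbf{open} elements. An element $X$ is \textbf{independent} if $[0,X]$ is red, and \textbf{dependent} otherwise. It is \textbf{spanning} if $[X,E]$ is green, and \textbf{non-spanning} otherwise. A \textbf{basis} is an independent spanning element, a \textbf{circuit} is a minimal dependent element, and a \textbf{hyperplane} is a maximal non-spanning element. For $A\le B$, the \textbf{rank} $r(B|A)$ is the length of the interval from $\cl(A)$ to $\cl(B)$ in the poset of flats.
\end{Definition}

\begin{Definition}
A family $\I\subseteq\kL$ has \textbf{property (M)} if the following hold.
\begin{itemize}
\item[(M1)] If $I\in\I$ and $I\le Y$, then $I\le J$ for some $J\in\max(Y,\I)$.
\item[(M2)] For each $Y$, the set $\{A\le Y: A\vee J=Y\text{ for all }J\in\max(Y,\I)\}$ has a minimal member.
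\end{itemize}
\end{Definition}

Every family has property (M) when $\kL$ has finite length.

\begin{Definition}
The \textbf{independence axioms} for $\I\subseteq\kL$ are as follows.
\begin{itemize}
\item[(I1)] $\I\ne\emptyset$.
\item[(I2)] $\I=\low(\I)$.
\item[(I3)] If $I\in\I\setminus\max(\I)$ and $B\in\max(\I)$, then $I<J\le I\vee B$ for some $J\in\I$.
\item[(I4)] If $I\in\max(X_\alpha,\I)$ for all $\alpha$, then $I\in\max(\bigvee X_\alpha,\I)$.
\item[(IM)] $\I$ has property (M).
\end{itemize}
\end{Definition}

\begin{Definition}
Let $\B\subseteq\kL$. Call $B\in\B$ \textbf{tight} at $X$ if $B\wedge X$ is maximal in $\{B'\wedge X:B'\in\B\}$. The \textbf{basis axioms} are as follows.
\begin{itemize}
\item[(B1)] $\B\neq\emptyset$.
\item[(B2)] $\B$ is an antichain.
\item[(B3)] If $X\in\low(\B)$, $Y\in\upp(\B)$ and $X\le Y$, then $[X,Y]$ meets $\B$.
\item[(B4)] If $B$ is tight at every $X_\alpha$, then $B\wedge\bigvee X_\alpha=\bigvee(B\wedge X_\alpha)$ and $B\vee\bigwedge X_\alpha=\bigwedge(B\vee X_\alpha)$.
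\item[(BM)] $\low(\B)$ satisfies (M1).
\end{itemize}
\end{Definition}

\begin{Definition}
The \textbf{closure axioms} for a map $\cl:\kL\to\kL$ are as follows.
\begin{itemize}
\item[(Cl1)] $A\le\cl(A)$.
\item[(Cl2)] If $A\le B$, then $\cl(A)\le\cl(B)$.
\item[(Cl3)] $\cl(\cl(A))=\cl(A)$.
\item[(Cl4)] If $A\lessdot X$, $A\lessdot Y$, $Y\le\cl(X)$ and $Y\not\le\cl(A)$, then $X\le\cl(Y)$.
\item[(Cl5)] If $A\le B$ and all atoms of $[A,B]$ lie below $\cl(A)$, then $B\le\cl(A)$.
\item[(ClM)] $\I_{\cl}:=\{I: B\not\le\cl(A)\text{ whenever }A\lessdot B\le I\}$ has property (M).
\end{itemize}
\end{Definition}

\begin{Definition}
For $\kF\subseteq\kL$ put $\cl_\kF(A):=\bigwedge\{F\in\kF:A\le F\}$. The \textbf{flat axioms} are as follows.
\begin{itemize}
\item[(F1)] $E\in\kF$.
\item[(F2)] $\kF$ is closed under arbitrary meets.
\item[(F3)] If $A\le F\in\kF$, $A\lessdot X$ and $X\not\le F$, then $X$ lies below a cover of $F$ in $\kF$.
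\item[(F4)] If $A\le B$ and $B\not\le\cl_\kF(A)$, then some atom of $[A,B]$ is not below $\cl_\kF(A)$.
\item[(FM)] $\I_{\cl_\kF}$ has property (M).
\end{itemize}
\end{Definition}

\begin{Definition}
The \textbf{rank axioms} for a function $r(B|A)\in\mathbb N\cup\{\infty\}$, defined for $A\le B$, are as follows.
\begin{itemize}
\item[(R1)] $r(A|A)=0$, and $r(B|A)\le1$ if $A\lessdot B$.
\item[(R2)] $r(C|A)=r(C|B)+r(B|A)$ for $A\le B\le C$.
\item[(R3)] $r(A\vee B|B)\le r(A|A\wedge B)$ for all $A,B$.
\item[(R4)] If $r(B_\alpha|A)=0$ for all $\alpha$, then $r(\bigvee B_\alpha|A)=0$.
\item[(R5)] If $r(X|A)=0$ for all atoms $X$ of $[A,B]$, then $r(B|A)=0$.
\item[(RM)] $\{I:r(B|A)=1\text{ whenever }A\lessdot B\le I\}$ has property (M).
\end{itemize}
\end{Definition}

\begin{Definition}
Let $\kD\subseteq\kL$. Write $A\to Y$ if $A\notin\kD$, $A\le Y$, and all atoms of $[A,Y]$ belong to $\kD$. The \textbf{dependence axioms} are as follows.
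\begin{itemize}
\item[(D1)] $0\notin\kD$.
\item[(D2)] $\kD=\upp(\kD)$.
\item[(D3)] If $A\to Y$, and $A_\alpha\to Y_\alpha$ with $A_\alpha\le Y$ for all $\alpha$, then $A\to Y\vee\bigvee Y_\alpha$.
\item[(DM)] $\opp(\kD)$ has property (M).
\end{itemize}
\end{Definition}

\begin{Definition}
The \textbf{circuit axioms} for $\kC\subseteq\kL$ are as follows.
\begin{itemize}
\item[(C1)] $0\notin\kC$.
\item[(C2)] $\kC$ is an antichain.
\item[(C3)] $\upp(\kC)$ satisfies (D3).
\item[(CM)] $\opp(\upp(\kC))$ has property (M).
\end{itemize}
\end{Definition}

For $q$-matroids, Theorem \ref{t:elim} replaces (C3) by an elimination axiom of the familiar kind. The \textbf{spanning}, \textbf{non-spanning}, \textbf{hyperplane} and \textbf{open axioms} are, in this order, the independence, dependence, circuit and flat axioms read in $\kL^{\rm op}$. In \cite{BCJ22} the same reversal is carried out with orthogonal complements.

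We say that an axiom system \textbf{defines matroids} if sending a matroid to the corresponding object of Definition \ref{d:derived} is a bijection onto the set of objects that satisfy the system.

\begin{Theorem}\label{main}
Let $\kL$ be a complete discrete modular lattice. Each of the independence, basis, closure, flat, rank, dependence, circuit, spanning, non-spanning, hyperplane and open axiom systems defines matroids on $\kL$. Hence these systems and the bi-colouring axioms are all cryptomorphic.
\end{Theorem}

\section{Bi-colourings and the Closure Function}\label{s:cl}

We first isolate the relation between closure and independence on which the later proofs rest.

\begin{Definition}
A pair $(\cl,\I)$ is \textbf{compatible} if $\cl$ satisfies (Cl1)--(Cl3), $\I$ satisfies (I1), (I2), (M1), and for all $I\in\I$ and $Y\ge I$ we have
\[ I\in\max(Y,\I)\iff Y\le\cl(I).\tag{$*$}\]
\end{Definition}

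In a compatible pair, $\cl(A)=\cl(I)$ for each $I\in\max(A,\I)$. So $\I$ determines $\cl$, by $(*)$.

\begin{Lemma}\label{l:basic}
In a matroid, $[A,B]$ is green if and only if $B\le\cl(A)$, and it is red if and only if $\cyc(B)\le A$. The closure function and the family $\I$ of independent elements are compatible.
\end{Lemma}

\begin{proof}
By (K2), $[A,\cl(A)]$ is green. This gives the first statement, and the second is its dual. If $A\le B$, then (K2) applied to $[A,\cl(A)]$ and $[B,B]$ shows that $[B,B\vee\cl(A)]$ is green, which gives (Cl2). Axiom (Cl3) follows from (K1), while (Cl1), (I1) and (I2) are clear.

Let $I\in\I$ and $I\le Y$. If $[I,Y]$ is green and $J\in\I\cap[I,Y]$, then $[I,J]$ is red and green, so $J=I$. This is one half of $(*)$. In general, apply (K3) to $[I,Y]$. The resulting element $C$ is independent by (K1), and lies in $\max(Y,\I)$ by the half just proved. This gives (M1). If $I\in\max(Y,\I)$ then $C=I$, which gives the other half of $(*)$.
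\end{proof}

\begin{Proposition}\label{p:rec}
Let $(\cl,\I)$ be compatible. Colour $A\lessdot B$ green if $B\le\cl(A)$, and red otherwise.
\begin{enumerate}
\item $[A,B]$ is green if and only if $B\le\cl(A)$.
\item For $A\le B$ the following are equivalent: \textup{(a)} $[A,B]$ is red; \textup{(b)} $A\vee J=B$ for all $J\in\max(B,\I)$; \textup{(c)} $A\vee J=B$ for some $J\in\I$ that lies above a member of $\max(A,\I)$. In particular, $[0,B]$ is red if and only if $B\in\I$.
\item \textup{(K1)} and \textup{(K3)} hold. If $[A,B]$ is red, then so is $[A\wedge X,B\wedge X]$ for every $X$.
\item The colouring is a matroid if and only if $\I$ satisfies \textup{(M2)}. It then has closure function $\cl$ and independent elements $\I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We begin with (c)$\Rightarrow$(a). Let $I\in\max(A,\I)$, $I\le J\in\I$ and $A\le X\lessdot Y\le A\vee J$. By modularity $X=A\vee(X\wedge J)$ and $Y=A\vee(Y\wedge J)$, so $X\wedge J<Y\wedge J$. Hence $X\wedge J\notin\max(Y,\I)$, and $Y\not\le\cl(X\wedge J)$ by $(*)$. On the other hand $A\le\cl(I)\le\cl(X\wedge J)$, so $\cl(X)=\cl(X\wedge J)$. Thus $X\lessdot Y$ is red.

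Now let $A\le B$. For every $J\in\max(B,\I)$ the interval $[A\vee J,B]$ is green, since $B\le\cl(J)$. This gives (a)$\Rightarrow$(b). By (M1) we can choose such a $J$ above a member of $\max(A,\I)$. This gives (b)$\Rightarrow$(c), and also (K3) with $C=A\vee J$. If $[A,B]$ is green, the red interval $[A,A\vee J]$ is trivial, so $B\le\cl(J)\le\cl(A)$. The converse is clear. We have proved (1) and (2).

The green halves of (K1) and (K2) follow from (1). If $[A,B]$ and $[B,C]$ are red, choose $I\le J\le K$ in $\max(A,\I)$, $\max(B,\I)$, $\max(C,\I)$ respectively. Then $A\vee K=A\vee J\vee K=B\vee K=C$, so $[A,C]$ is red. A green pair $U\lessdot W$ in $[A\wedge X,B\wedge X]$ transposes to a green pair $U\vee A\lessdot W\vee A$ in $[A,B]$. This proves (3).

By (2), the set in (M2) is $\{A\le Y:[A,Y]\text{ is red}\}$. In a matroid its least member is $\cyc(Y)$. Conversely, assume (M2). By (3) this set is closed under binary meets, so its minimal member $c(Y)$ is its least member. Let all $[A_\alpha,B_\alpha]$ be red and put $Y=\bigwedge B_\alpha$. Each $[A_\alpha\wedge Y,Y]$ is red by (3). Hence $c(Y)\le\bigwedge A_\alpha$, and the red half of (K2) follows.
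\end{proof}

Applied to the pair of Lemma \ref{l:basic}, this construction returns the original colouring. So the independent elements of a matroid have property (M), and a matroid is determined by $\cl$, and also by $\I$.

\begin{Theorem}\label{t:cl}
The closure axioms define matroids.
\end{Theorem}

\begin{proof}
In a matroid we have $\I_{\cl}=\I$, so only (Cl4) and (Cl5) remain to be checked. For (Cl4) we may assume $X\neq Y$. Then $A\lessdot Y$ is red and $X\lessdot X\vee Y$ is green. By (K1) the pair $Y\lessdot X\vee Y$ cannot be red, so $X\le\cl(Y)$. For (Cl5), the hypothesis forces $C=A$ in (K3).

Conversely, let $\cl$ satisfy the closure axioms. By Proposition \ref{p:rec} it suffices to prove $(*)$ for $\I=\I_{\cl}$. We claim that if $I\in\I$, $I\lessdot X$ and $X\not\le\cl(I)$, then $X\in\I$.

Suppose instead that $U\lessdot W\le X$ with $W\le\cl(U)$. Then $W\not\le I$, so $W\vee I=X$ and therefore $U\not\le\cl(I)$. In particular $U\vee I=X$. By modularity $U\wedge I\lessdot U$ and $U\vee(W\wedge I)=W$, whence also $U\wedge I\lessdot W\wedge I$. Now $W\wedge I\le\cl(U)$, while $W\wedge I\not\le\cl(U\wedge I)$ because $I\in\I$. So (Cl4) gives $U\le\cl(W\wedge I)\le\cl(I)$. This contradiction proves the claim.

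Let $I\in\I$ and $I\le Y$. If $Y\not\le\cl(I)$, then (Cl5) and the claim give an atom of $[I,Y]$ in $\I$. If $Y\le\cl(I)$, then no atom of $[I,Y]$ is in $\I$, so $I\in\max(Y,\I)$.
\end{proof}

\section{Independence and Bases}

In finite dimension, independent spaces inside a subspace are compared by their dimensions. The next lemma takes the place of such counting. It is a lattice form of the relation between bases of a restriction and of a contraction (compare \cite{BDKPW}).

\begin{Lemma}\label{l:tight}
Let $\B$ satisfy \textup{(B2)} and \textup{(B3)}. Then $B\in\B$ is tight at $X$ if and only if $B\vee X$ is minimal in $\{B'\vee X:B'\in\B\}$.
\end{Lemma}

\begin{proof}
Suppose that $Y:=B'\vee X<B\vee X$ with $B'\in\B$. By (B3) there is $B''\in\B$ with $B\wedge Y\le B''\le Y$. Since $B\wedge Y<B$, (B2) gives $B''\ne B\wedge Y$. By modularity $(B\wedge Y)\vee X=Y=B''\vee X$. Cancellation now gives $B''\wedge X>B\wedge Y\wedge X=B\wedge X$, so $B$ is not tight at $X$. The converse is the same argument in $\kL^{\rm op}$, as (B2) and (B3) are self-dual.
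\end{proof}

\begin{Lemma}\label{l:ind}
Let $\I$ satisfy \textup{(I1)--(I4)} and \textup{(M1)}. Then $\B=\max(\I)$ satisfies \textup{(B3)}, and $\I$ belongs to a compatible pair.
\end{Lemma}

\begin{proof}
Let $X\in\I$ and $B\in\B$ lie below $Y$. Extend $X$ to $I\in\max(Y,\I)$. Since $I\vee B\le Y$, (I3) gives $I\in\B$. So (B3) holds.

For $I\in\I$, (I4) gives a largest element $s(I)$ with $I\in\max(s(I),\I)$. We claim that
\[ I,J\in\I,\ J\le s(I)\ \Longrightarrow\ s(J)\le s(I).\]
Put $Y=s(I)$, $Z=s(J)$ and $W=Y\vee Z$, and extend $J$ to $K\in\max(Y,\I)$. If $K'\in\I$ and $K\le K'\le K\vee Z$, then $K'\wedge Z=J$, so $K'=K\vee(K'\wedge Z)=K$. Thus $K\in\max(K\vee Z,\I)$, and (I4) gives $K\in\max(W,\I)$.

Extend $K$ to $B\in\B$, which is then tight at $W$. By (B3) choose $B'\in\B$ with $I\le B'\le I\vee B$. Since $B'\vee W\le B\vee W$, Lemma \ref{l:tight} shows that $B'$ is also tight at $W$. This means $B'\wedge W\in\max(W,\I)$. But
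\[I\le B'\wedge W\le(I\vee B)\wedge W=I\vee K\le Y,\]
so $B'\wedge W=I$. Hence $W\le s(I)$, as claimed.

Define $\cl(X):=s(I)$ for any $I\in\max(X,\I)$. By the claim, this does not depend on $I$ and satisfies (Cl2). Axioms (Cl1), (Cl3) and $(*)$ hold by the definition of $s$.
\end{proof}

\begin{Theorem}\label{t:ind}
The independence axioms define matroids.
\end{Theorem}

\begin{proof}
In a matroid, (I4) follows from $(*)$. If $B\in\max(\I)$ and $I\in\max(I\vee B,\I)$, then $E=\cl(B)\le\cl(I)$, so $I\in\max(\I)$. This is (I3). The converse follows from Lemma \ref{l:ind} and Proposition \ref{p:rec}.
\end{proof}

\begin{Theorem}\label{t:bases}
The basis axioms define matroids.
\end{Theorem}

\begin{proof}
In a matroid, $\B=\max(\I)$ by $(*)$, and $\I=\low(\B)$ by (M1). So $\B$ determines the matroid, and by Lemma \ref{l:ind} only (B4) needs proof. If $B$ is tight at every $X_\alpha$, then each $[B\wedge X_\alpha,X_\alpha]$ is green. By (K2), the red interval $[\bigvee(B\wedge X_\alpha),B\wedge\bigvee X_\alpha]$ is also green, and hence trivial. The second identity follows by passing to the dual matroid. It has the same bases and, by Lemma \ref{l:tight}, the same notion of tightness.

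Conversely, let $\B$ satisfy the basis axioms and put $\I=\low(\B)$. Then $\max(\I)=\B$, and (I1), (I2), (I3) and (M1) are immediate. For (I4), let $I\in\max(X_\alpha,\I)$ for all $\alpha$, and let $I\le J\le\bigvee X_\alpha$ with $J\le B\in\B$. Then $B\wedge X_\alpha=I$, so $B$ is tight at each $X_\alpha$. By (B4), $J\le B\wedge\bigvee X_\alpha=I$.

It remains to prove (M2). Let $\A$ be the set appearing there, and note that $Y\in\A$. Fix $J\in\max(Y,\I)$, extend it to $B\in\B$, and put $S=B\vee Y$. Then $B$ is tight at $Y$, and $B\vee A=S$ for every $A\in\A$.

Given $A\in\A$, choose $I\in\max(A,\I)$, then $J'\in\max(Y,\I)$ above $I$, and then $B'\in\B\cap[J',S]$. By Lemma \ref{l:tight} we have $B'\vee Y=S$, so $B'\vee A=B'\vee J'\vee A=S$. As $B'$ is tight at $A$, the same lemma shows that $B$ is tight at $A$.

Now (B4) gives $B\vee\bigwedge\A=S$. Taking the meet with $Y$ yields $J\vee\bigwedge\A=Y$. Since $J$ was arbitrary, $\bigwedge\A\in\A$. So (M2) holds and Theorem \ref{t:ind} applies.
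\end{proof}

\section{Flats, Rank and Closure}

\begin{Lemma}\label{l:flats}
\leavevmode
\begin{enumerate}
\item $\kF\mapsto\cl_\kF$ is a bijection from the families satisfying \textup{(F1)--(F3)} to the maps satisfying \textup{(Cl1)--(Cl4)}.
\item For such $\kF$ and $\cl=\cl_\kF$, the length $r(B|A)$ of $[\cl(A),\cl(B)]\cap\kF$ satisfies \textup{(R1)--(R4)}.
\item If $r$ satisfies \textup{(R1)--(R4)}, then $\cl(A):=\bigvee\{B\geq A:r(B|A)=0\}$ satisfies \textup{(Cl1)--(Cl4)}.
\end{enumerate}
In both \textup{(2)} and \textup{(3)}, $r(B|A)=0$ if and only if $B\le\cl(A)$.
\end{Lemma}

\begin{proof}
(1) Families satisfying (F1), (F2) are exactly the sets of fixed points of maps satisfying (Cl1)--(Cl3). Assume (F3), and let $A,X,Y$ be as in (Cl4). Then $\cl(A)<\cl(Y)\le\cl(X)$, and $\cl(X)$ covers $\cl(A)$ in $\kF$. So $\cl(Y)=\cl(X)$.

Assume (Cl4), and let $A,F,X$ be as in (F3). Then $F\lessdot F\vee X$. Let $G\in\kF$ with $F<G\le\cl(F\vee X)$, and choose $Y$ with $F\lessdot Y\le G$. By (Cl4), $F\vee X\le\cl(Y)\le G$. So $\cl(F\vee X)$ covers $F$ in $\kF$.

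(2) Let $G$ cover $F$ in $\kF$. Then $G=\cl(X)$ for any $X$ with $F\lessdot X\le G$. By (F3) it follows that for every $H\in\kF$,
\[\cl(G\vee H)\text{ equals or covers }\cl(F\vee H)\text{ in }\kF.\tag{$\dagger$}\]
The usual Jordan--H\"older argument now shows that if an interval of $\kF$ has a finite maximal chain $F_0<\dots<F_n$, then it has length $n$. Indeed, let $G_0<\dots<G_k$ be any chain in it. By $(\dagger)$, an equality $\cl(G_i\vee F_1)=\cl(G_{i+1}\vee F_1)$ forces $F_1\not\le G_i$ and $F_1\le G_{i+1}$. This happens for at most one $i$, so $k-1\le n-1$ by induction on $n$.

Axiom (R2) follows by concatenating maximal chains, both sides being infinite if one summand is. Axiom (R3) follows by applying $(\dagger)$, with $H=\cl(B)$, to a finite maximal chain from $\cl(A\wedge B)$ to $\cl(A)$, if there is one. Axiom (R1) follows from (F3). The last statement of the lemma is clear here, and gives (R4).

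(3) The last statement of the lemma follows from (R4) and (R2), and then (Cl1) and (Cl3) follow from (R1) and (R2). For $A\le B$ we have
\[r(\cl(A)\vee B\,|\,B)\le r(\cl(A)\,|\,\cl(A)\wedge B)\le r(\cl(A)\,|\,A)=0,\]
which gives (Cl2). In the situation of (Cl4) we have $r(Y|A)=1$ and $r(X\vee Y|A)=r(X|A)\le1$. So $r(X\vee Y|Y)=0$.
\end{proof}

\begin{Theorem}\label{t:rank}
The flat axioms and the rank axioms define matroids.
\end{Theorem}

\begin{proof}
Under the constructions of Lemma \ref{l:flats}, both (F4) and (R5) become (Cl5), and both (FM) and (RM) become (ClM). With Theorem \ref{t:cl}, this proves the statement for flats. It also shows that the rank of a matroid satisfies the rank axioms and determines the colouring.

Let $r$ satisfy the rank axioms, and take the matroid whose closure function is given by Lemma \ref{l:flats}(3). Then $r$ vanishes exactly on its green intervals. By (R1) and (R2), $r(C|A)=\ell(A,C)$ whenever $[A,C]$ is red. The rank of the matroid has the same two properties, so it equals $r$ by (K3) and (R2).
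\end{proof}

\section{Dependence and Circuits}\label{s:circ}

The main point here is the existence of circuits, which rests on (M2).

\begin{Lemma}\label{l:circ}
In a matroid, every dependent element lies above a circuit, and every circuit is open.
\end{Lemma}

\begin{proof}
If $X$ is dependent then so is $\cyc(X)$, by (K1). So circuits are open. Let $D$ be dependent. Choose $I\in\max(D,\I)$ and $X$ with $I\lessdot X\le D$. If $A\le X$ is dependent, then $A\vee I=X$ and $A\wedge I\lessdot A$, so $A\wedge I\in\max(A,\I)$. By Proposition \ref{p:rec}(2), $[A,X]$ is red, that is, $\cyc(X)\le A$. Thus $\cyc(X)$ is the least dependent element below $X$, and so it is a circuit.
\end{proof}

\begin{Theorem}\label{t:dep}
The dependence axioms and the circuit axioms define matroids.
\end{Theorem}

\begin{proof}
Put $\I=\opp(\kD)$. Given (D2), the relation $A\to Y$ means $A\in\max(Y,\I)$. In a matroid the hypothesis of (D3) gives $Y\le\cl(A)$ and $Y_\alpha\le\cl(A_\alpha)\le\cl(A)$, so (D3) holds by $(*)$.

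Conversely, (D3) with $Y=A_\alpha=A$ is (I4). If $B\in\max(\I)$ and $I\to I\vee B$, then $B\to E$, so (D3) gives $I\to E$. This is (I3). Now apply Theorem \ref{t:ind}.

For circuits, a matroid has $\kD=\upp(\kC)$ by Lemma \ref{l:circ}, and every antichain $\kC$ equals $\min(\upp(\kC))$. So the second statement follows from the first.
\end{proof}

For $q$-matroids these axioms can be simplified.

\begin{Lemma}\label{l:M2}
Let $(\cl,\I)$ be a compatible pair on $\kL(V)$. Then \textup{(M2)} holds if and only if every member of $\opp(\I)$ contains a minimal one. In that case $\cyc(Y)$ is the sum of the circuits in $Y$.
\end{Lemma}

\begin{proof}
One direction is Lemma \ref{l:circ}. For the other, use the colouring of Proposition \ref{p:rec}. Let $U$ be the sum of all $C\in\min(\opp(\I))$ with $C\le Y$. If $J\in\max(Y,\I)$, then each atom of $[J,Y]$ equals $J+C$ for such a $C$. So $U+J=Y$, and $[U,Y]$ is red. Now let $[A,Y]$ be red. For each such $C$ the interval $[A\cap C,C]$ is red, so $A\cap C\notin\I$ by (K1), and hence $C\le A$. Thus $U\le A$.
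\end{proof}

\begin{Theorem}\label{t:elim}
Let $V$ have any dimension. A family $\kC\subseteq\kL(V)$ is the family of circuits of a $q$-matroid if and only if $\I=\opp(\upp(\kC))$ satisfies \textup{(M1)} and $\kC$ satisfies \textup{(C1)}, \textup{(C2)} and the following axiom.
\begin{itemize}
\item[\textup{(C3$'$)}] Let $W\le V$, let $C_\alpha\in\kC$ satisfy $C_\alpha\cap W\lessdot C_\alpha$ for all $\alpha$, and put $U=\sum C_\alpha$. If $C\in\kC$, $C\le W+U$ and $C\not\le U$, then $(C+U)\cap W$ contains a member of $\kC$.
\end{itemize}
\end{Theorem}

With a single $C_\alpha$ and $W$ of codimension one, this is axiom (C3) of \cite{BCJ22}.

\begin{proof}
In a $q$-matroid, suppose that $T=(C+U)\cap W$ is independent. Each pair $C_\alpha\cap W\lessdot C_\alpha$ is green, so $U\le\cl(W\cap U)$. Hence $T\cap U=W\cap U\in\max(U,\I)$. As $T+U=C+U$, the interval $[U,C+U]$ is red by Proposition \ref{p:rec}(2). Then $C=\cyc(C)\le\cyc(C+U)\le U$, a contradiction.

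Conversely, assume the stated conditions and let $\kD=\upp(\kC)$. We claim that if $A\to Y$, $C\in\kC$ and $Y\lessdot Y+C$, then $A\to Y+C$. This is clear if $A=Y$. Otherwise choose a member $C_\alpha$ of $\kC$ in each atom of $[A,Y]$, so that $Y=A+U$ with $U=\sum C_\alpha$. Let $W$ be an atom of $[A,Y+C]$ not contained in $Y$. Then $C_\alpha\cap W=C_\alpha\cap A\lessdot C_\alpha$, while $C\le W+Y=W+U$ and $C\not\le U$. So $W\in\kD$ by (C3$'$), and the claim follows.

In the situation of (D3), the space $Y+\sum Y_\alpha$ is the sum of $Y$ and of members $C$ of $\kC$ with $\dim((Y+C)/Y)\le1$. Any cover of $A$ in this space lies in the sum of $Y$ and finitely many of them. Adding these one at a time and using the claim proves (D3). As in Theorem \ref{t:dep}, $\I$ satisfies (I1)--(I4). Then (M2) follows from Lemmas \ref{l:ind} and \ref{l:M2}, and Theorem \ref{t:dep} applies.
\end{proof}

\section{Spanning, Non-spanning and Open Elements, and Hyperplanes}\label{s:dual}

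\begin{proof}[Proof of Theorem \ref{main}]
Seven of the systems were treated in Theorems \ref{t:cl}, \ref{t:ind}, \ref{t:bases}, \ref{t:rank} and \ref{t:dep}. The spanning elements, non-spanning elements, hyperplanes and open elements of a matroid are the independent elements, dependent elements, circuits and flats of its dual. Since $\kL^{\rm op}$ is again complete, discrete and modular, the remaining four cases follow.
\end{proof}

\begin{Corollary}
The matroids on a power set are exactly the matroids of \cite{BDKPW}.
\end{Corollary}

\begin{proof}
The latter are defined by (I1)--(I3) and (M1). For sets, (I4) holds because an element of $\bigcup X_\alpha$ lies in some $X_\alpha$. Axiom (M2) holds with least member $Y\setminus\bigcap\max(Y,\I)$.
\end{proof}

\section{Equivalent Axiom Systems in Finite Length}\label{s:fin}

In this section $\kL$ has finite length and $h$ is its height function.

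\subsection{Rank function}

By a \textbf{latroid} we mean a submodular function $\rho:\kL\to\mathbb Z$ with $\rho(0)=0$ that increases by $0$ or $1$ along each covering pair. These are the $\mathbb Z$-latroids of \cite{GS,AD} with length function $h$. On $\kL(V)$ they are the $q$-matroids of \cite{JP18,BCJ22}.

\begin{Theorem}\label{t:finrank}
The formula $r(B|A)=\rho(B)-\rho(A)$ identifies the matroids on $\kL$ with the latroids that satisfy the following axiom.
\begin{itemize}
\item[\textup{(R5$'$)}] If $[A,B]$ is a three-element chain $A<X<B$, then $\rho(A)+\rho(B)\le2\rho(X)$.
\end{itemize}
If $\kL$ is complemented, every latroid is a matroid.
\end{Theorem}

\begin{proof}
The formula identifies latroids with functions satisfying (R1)--(R3). Axiom (R4) follows from submodularity, since every join is a finite one. Clearly (R5) implies (R5$'$).

Assume (R5$'$) and fix $A$. Let $B\ge A$ be minimal with $\rho(B)>\rho(A)$. For (R5) it suffices to show that $A\lessdot B$. All coatoms of $[A,B]$ have rank $\rho(A)$, so by submodularity there is only one, say $X$. If $X\ne A$, choose $A'$ with $A\le A'\lessdot X$. Then $[A',B]$ is a three-element chain that violates (R5$'$). So $X=A$.

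Finally, intervals of a complemented modular lattice are complemented, so none is a three-element chain.
\end{proof}

In finite dimension our $q$-matroids are therefore the usual ones. A covering pair is red exactly when $\rho$ increases along it, so the objects of Definition \ref{d:derived} are those of \cite{BCJ22}; for open spaces, use Lemma \ref{l:M2}.

\begin{Remark}
By Lemma \ref{l:flats}, arbitrary latroids correspond bijectively to maps satisfying (Cl1)--(Cl4) and to families satisfying (F1)--(F3); compare \cite{F80,W05}. For independence, bases and circuits, a restriction such as (R5$'$) is unavoidable. A chain of length $n\ge 2$ carries $2^n$ latroids. It has only $n+1$ families satisfying (I1), (I2), and the same number satisfying (B1), (B2), or (C1), (C2).
\end{Remark}

\subsection{Dependence}

Without complements, elimination between two circuits is too weak. In the subgroup lattice of $\mathbb Z_4\oplus\mathbb Z_2$, the family $\kC=\{\langle(2,0)\rangle\}$ satisfies it vacuously. But $0$ is maximal independent in both cyclic subgroups of order four and not in their sum, so (I4) fails. The following axiom is the right replacement. On $\kL(V)$ it follows from the special case of axiom (D3) of \cite{BCJ22} in which both dependent spaces cover their intersection.

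\begin{Theorem}\label{t:findep}
A family $\kD$ is the family of dependent elements of a matroid if and only if it satisfies \textup{(D1)}, \textup{(D2)} and the following axiom.
\begin{itemize}
\item[\textup{(D3$'$)}] If $I\to Y_1$ and $I\to Y_2$, and each $[I,Y_i]$ has exactly one coatom, then every element of height $h(I)+1$ below $Y_1\vee Y_2$ is in $\kD$.
\end{itemize}
\end{Theorem}

\begin{proof}
In a matroid $\rho(Y_1\vee Y_2)=h(I)$, so (D3$'$) holds. For the converse put $\I=\opp(\kD)$.

We first show that if $I,J\in\I$ and $h(I)<h(J)$, then some atom of $[I,I\vee J]$ is in $\I$. As in \cite{BCJ22}, we use induction on $d=\ell(J,I\vee J)$, the case $d=0$ being clear. Choose $I_1$ with $I\wedge J\le I_1\lessdot I$, so that $\ell(J,I_1\vee J)=d-1$. Two applications of the induction hypothesis give $I_1\lessdot I_2\lessdot I_3\le I_1\vee J$ with $I_3\in\I$. Since $I\wedge(I_1\vee J)=I_1$, the element $Y=I\vee I_3$ has height $h(I)+2$. Suppose that $I\to Y$. Let $Y_1,Y_2$ be distinct atoms of $[I,Y]$, or let $Y_1=Y_2=Y$ if there is only one atom. Then (D3$'$) gives $I_3\in\kD$, a contradiction.

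It follows that (I3) holds, and that all members of $\max(X,\I)$ have the same height $\rho(X)$. If $A\lessdot B$ and $J\le B$ then $h(J\wedge A)\ge h(J)-1$. So $\rho$ increases by $0$ or $1$ along covering pairs.

Next we show that $\rho(A)+\rho(B)\le\rho(X_1)+\rho(X_2)$ whenever $A\lessdot X_i\lessdot B$ and $X_1\ne X_2$. If not, then $\rho(A)=\rho(X_1)=\rho(X_2)<\rho(B)$. Take $I\in\max(A,\I)$. Then $I\to X_i$ for $i=1,2$, and there is $K\in\I$ with $I\lessdot K\le B$. Necessarily $K\wedge X_i=I$ and $K\vee X_i=B$.

Let $Y_1$ be minimal in $[I,X_1]$ subject to $Y_1\not\le A$. Then $Y_1\wedge A$ is the only coatom of $[I,Y_1]$. Put $Z=Y_1\vee K$ and $Y_2=Z\wedge X_2$. Both $Y_1$ and $Y_2$ are complements of $K$ in $[I,Z]$. So both are covered by $Z$, and $[I,Y_2]\cong[K,Z]\cong[I,Y_1]$. They are distinct, because $Y_1\not\le X_1\wedge X_2$. Hence $K\le Z=Y_1\vee Y_2$, contrary to (D3$'$).

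Given $X$ and $Y$, take maximal chains $(P_i)$ and $(Q_j)$ from $X\wedge Y$ to $X$ and to $Y$. Summing the inequality just proved over the squares of the grid $(P_i\vee Q_j)$ shows that $\rho$ is submodular. This gives (I4), and Theorem \ref{t:ind} applies.
\end{proof}

\subsection{Bases}

The exchange axioms of \cite{BCJ22,CJ} involve all pairs of bases. For $q$-matroids, nearby pairs are enough.

\begin{Theorem}\label{t:local}
Let $V$ be finite-dimensional. A non-empty family $\B$ of $k$-dimensional subspaces is the family of bases of a $q$-matroid if and only if the following hold.
\begin{itemize}
\item[\textup{(B3$'$)}] If $B_1,B_2\in\B$, $\dim(B_1\cap B_2)=k-2$ and $B_1\cap B_2\le A\lessdot B_1$, then $A+\langle x\rangle\in\B$ for some $x\in B_2$.
\item[\textup{(B4$'$)}] If $\dim A=k-1$, $\dim Y=k+1$ and $[A,Y]$ meets $\B$, then at most one $k$-dimensional space in $[A,Y]$ is not in $\B$.
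\end{itemize}
\end{Theorem}

\begin{proof}
In a $q$-matroid these follow from (B3) and (I4). Conversely, put $\I=\low(\B)$. For $I\in\I$ with $\dim I<k$, let
\[N(I):=I\cup\{v\in V:I+\langle v\rangle\notin\I\}.\]
If $\dim I=k-1$, this is a subspace by (B4$'$). In general $N(I)$ is the intersection of the spaces $N(A)$ with $I\le A\in\I$ and $\dim A=k-1$. So $N(I)$ is always a proper subspace of $V$.

Now $V$ is not the union of two proper subspaces. Hence any two members of $\I$ of equal dimension less than $k$ can be enlarged within $\I$ by the same vector. By iteration, for any $I',J\in\I$ of equal dimension there is a single $T$ such that $I'\oplus T$ and $J\oplus T$ are both in $\B$.

We verify (D3$'$) for $\opp(\I)$. In $\kL(V)$ its hypothesis says that $Y_1,Y_2\notin\I$ cover $I\in\I$. Suppose that $J\in\I$, $J\le Y_1+Y_2$ and $\dim J=\dim I+1$. Then $J\le N(I)$ and $\dim(I\cap J)\ge\dim J-2$. Choose $I'\in\I$ covering $I$, and $T$ as above. Put $B_1=I'\oplus T$, $B_2=J\oplus T$ and $A=I\oplus T$. Then $\dim(B_1\cap B_2)\ge k-2$.

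There is $x\in B_2$ with $A+\langle x\rangle\in\B$. This is clear if $B_1\cap B_2\not\le A$ or $B_1\cap B_2=A$, and otherwise it is (B3$'$). Since $T\le A$, we may take $x\in J$. But then $x\notin N(I)$, a contradiction. The result follows from Theorem \ref{t:findep}.
\end{proof}

\begin{Remark}
The analogue for sets is false, as $\{\{1,2,3\},\{4,5,6\}\}$ shows; there, local conditions must be supplemented by connectivity, as in \cite{Mau}. Axiom (B3$'$) cannot be dropped. The non-degenerate planes of a four-dimensional symplectic space satisfy (B4$'$), but (B3$'$) fails for $B_2=B_1^\perp$.
\end{Remark}

\section{Examples and Necessity of the Hypotheses}\label{s:ex}

In the three examples, $V$ is an infinite-dimensional vector space over a field $\mathbb F$.

\begin{Example}[Representable $q$-matroids]
Let $\mathbb K$ be an extension field of $\mathbb F$, let $W$ be a $\mathbb K$-space, and let $g:V\to W$ be $\mathbb F$-linear. Let $\cl(A)$ be the preimage of the $\mathbb K$-span of $g(A)$. Let $\I$ consist of the spaces $I$ for which $\mathbb K\otimes_{\mathbb F}I\to W$ is injective. For $I\in\I$ and $v\notin I$ we have $I+\langle v\rangle\in\I$ if and only if $v\notin\cl(I)$, so $(*)$ holds. Membership of $\I$ is decided by finite-dimensional subspaces. Hence (M1) holds by Zorn's lemma, and (M2) by Lemma \ref{l:M2}. We obtain a $q$-matroid. Its dual lives on $\kL(V)^{\rm op}$, which can be identified with the lattice of annihilators in $V^*$.
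\end{Example}

\begin{Example}[Circuits of infinite dimension]
Let $U\le V$ have infinite codimension and let $k\ge1$. Let $\I$ consist of the spaces $I$ with $I\cap U=0$ and $\operatorname{codim}(I+U)\ge k$. Put $\cl(A)=A+U$ if $\operatorname{codim}(A+U)>k$, and $\cl(A)=V$ otherwise. Then $(*)$ holds. For (M1), extend $I$ to a complement of $Y\cap U$ in $Y$, and if necessary shrink it above $I$ until its sum with $U$ has codimension $k$. Every space outside $\I$ contains a minimal one: either a $1$-dimensional subspace of $U$, or a space $C$ with $C\cap U=0$ and $\operatorname{codim}(C+U)=k-1$. By Lemma \ref{l:M2} this is a $q$-matroid, and it has circuits of infinite dimension.
\end{Example}

\begin{Example}[(M2) cannot be omitted]\label{e:nocirc}
Choose $\varphi\in V^{**}$ that is not evaluation at a vector of $V$. Write $X^\circ\le V^*$ for the annihilator of $X$, and put
\[\I:=\{I\le V:\varphi(I^\circ)\ne0\}.\]
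Then (I1) and (I2) hold, and $V\notin\I$. Let $I\le Y$ with $I\in\I$ and $Y\notin\I$, and choose $f\in I^\circ$ with $\varphi(f)\ne0$. Then $Y\cap\ker f$ lies in $\I$, contains $I$, and is covered by $Y$. So (M1) holds, and every member of $\max(Y,\I)$ is covered by $Y$.

In particular each $B\in\max(\I)$ has codimension one. So $I\le B$ or $I+B=V$, and (I3) follows. If $I\in\max(X,\I)$ and $X\ne I$, then $X^\circ=I^\circ\cap\ker\varphi$. So there is at most one such $X$, and (I4) follows.

However, there are no circuits. If $D\notin\I$, then $\varphi$ induces a functional on $D^*=V^*/D^\circ$. The dimension of $D$ is infinite, since $\varphi$ is not an evaluation. So this functional vanishes on some non-zero $f\in D^*$, and $\ker f$ is a proper subspace of $D$ outside $\I$. Thus $\I$ and $\kL(V)$ both satisfy (I1)--(I4) and (M1), and circuits cannot tell them apart.
\end{Example}

Finally we drop the standing assumptions on $\kL$, keeping all definitions as they are.

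\begin{Proposition}
\leavevmode
\begin{enumerate}
\item The conclusion of Theorem \ref{main} holds for a lattice of finite length if and only if it is modular.
\item It holds for all intervals of a complete modular lattice if and only if the lattice is discrete.
\end{enumerate}
\end{Proposition}

\begin{proof}
Only necessity remains. (1) The all-red colouring satisfies (K1)--(K3), and every element is a flat. Axiom (F3) for $\kF=\kL$ says that $\kL$ is upper semimodular. Dually, the all-green colouring shows that $\kL$ is lower semimodular. In finite length these two properties imply modularity \cite{Bir}.

(2) Suppose that a non-trivial interval $[A,B]$ has no atom. On it, both $\{A\}$ and $[A,B]$ satisfy the independence axioms, and neither has a circuit. So the independence and circuit axioms cannot both define matroids. The argument for coatoms is dual.
\end{proof}

We do not know whether modularity is also necessary for lattices of infinite length.

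\end{document}
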